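\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of a planar front]{A short proof of the stability of a planar front with marginal essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghazaryan, Latushkin and Yang proved a stability theorem for planar fronts in reaction-diffusion systems of combustion type, where the essential spectrum reaches the imaginary axis: small perturbations stay small in a Sobolev norm and decay algebraically in an exponentially weighted norm. We give a short, self-contained proof with the same hypotheses and rates. The translates of the front are parametrized by a linear functional, so that the phase obeys a forced heat equation without a gradient term. The remainder solves the original system up to a decaying error. One quadratic inequality then yields all the estimates.
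\end{abstract}

\maketitle

\section{Introduction}

A planar front is a wave with flat level sets that connects two constant states and keeps its profile as it travels. Its stability is governed by the spectrum of the linearized equation, and two mechanisms can bring the essential spectrum up to the imaginary axis.

The first is present in every dimension $d\ge2$: the front can bend, and long-wave bending relaxes only diffusively. Scalar equations were treated by J.~Xin \cite{Xin} and by C.~Levermore and J.~Xin \cite{LX}. For systems with equal diffusion rates and a one-dimensional spectral gap, T.~Kapitula \cite{K} obtained algebraic decay by writing the solution as a modulated front $\phi(z-q(y,t))$ plus a remainder $v$. Sharp rates are derived in \cite{HS}. Recently B.~de~Rijk and J.~van~Winden \cite{RW} have treated general diffusion matrices and nonlocalized perturbations, still assuming a one-dimensional gap.

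The second mechanism is the neutral stability of an end state. It is typical of combustion, where the temperature $u_1$ and the fuel concentration $u_2$ react through a term such as
\[
f(u)=\big(u_2g(u_1),\,-\beta u_2g(u_1)\big).
\]
No fuel is left behind the front, so the reaction does not damp temperature perturbations there. The remedy is an exponential weight \cite{S}, used together with the unweighted norm \cite{PW}. For such systems on the line this was carried out in \cite{G,GLS}. Constant states in higher dimensions are studied in \cite{LY}.

A.~Ghazaryan, Y.~Latushkin and X.~Yang \cite{GLY} handled both mechanisms at once. They proved that $q$ decays like $t^{-(d-1)/4}$, that $v$ stays small, and that the weighted norm of $v$ decays like $t^{-(d+1)/2}$. Theirs is the only proof we know. It constructs $(v,q)$ by the implicit function theorem in a Banach space and then solves a system for $(v,q,\nabla q)$. This requires Lipschitz bounds for each of its nonlinear terms. The proof also uses a uniform semigroup bound on the intersection space, a five-term expansion of the nonlinearity, and several successive bootstrap arguments.

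We give a shorter proof of their theorem, based on two observations.

First, let $U=u-\phi$, and let $\pi$ be the functional that picks out the translational mode. We use $p=\pi U$ as the phase, and label each translate of $\phi$ by its own value of $\pi$. Then $q$ is a fixed scalar function of $p$, and the phase equation is $p_t=\Delta_yp+\pi G$, where $G$ is quadratically small and vanishes with $v$. There is no gradient term and no denominator. Since $p$ and $v$ are explicit functions of $U$, only the original semilinear equation has to be solved.

Second, the difference $f(\phi_q+v)-f(\phi_q)-f(v)$ is controlled by the product of $\phi_q=\phi(\cdot-q)$ and $v$, hence by the weighted norm of $v$. Up to a decaying error, $v$ is therefore a small solution of the original system near the state behind the front. That problem has constant coefficients.

Several ingredients are borrowed. The decomposition, the rates and the time-weighted norms are those of \cite{K,GLY}. Trading the decay of $\phi$ for the weight, and using the triangular structure at the end state, come from \cite{GLS}. Writing a manifold of equilibria as a graph over the kernel is a familiar device when there is a spectral gap; see \cite{PSZ}. Here it also removes the term $|\nabla q|^2$ from the phase equation, as the Cole--Hopf transformation does in \cite{RW}. No result of these papers is used in the proof.

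\section{The plan of the paper and notation}

Section~\ref{s:ass} contains the hypotheses, and Sections~\ref{s:proj} and~\ref{s:lin} the linear theory. The equations for $p$ and $v$ are derived in Section~\ref{s:eq}, and their nonlinear terms are bounded in Section~\ref{s:non} with the help of a product estimate proved in the Appendix. The main result is Theorem~\ref{main}.

Throughout, $d\ge2$ and $k>d/2$ are integers, so $k\ge2$, and
\[
\mu=\frac{d+1}{2}>1 .
\]
We write $x=(z,y)\in\R\times\R^{d-1}$ and $\nabla=\nabla_y$, and use the same symbols for spaces of scalar and vector functions. Given $\alpha=(\alpha_-,\alpha_+)$, the weight $\gamma\in C^{k+3}(\R)$ is positive and equals $e^{\alpha_\pm z}$ for large $\pm z$. Let $H^k_\alpha=\{U:\gamma(z)U\in H^k\}$ and $\cH=H^k(\R^d)\cap H^k_\alpha(\R^d)$, with
\[
\|U\|_0=\|U\|_{H^k(\R^d)},\qquad \|U\|_\alpha=\|\gamma U\|_0,\qquad \|U\|_\cH=\max\{\|U\|_0,\|U\|_\alpha\}.
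\]
The space of $C^k$ functions bounded together with their derivatives is $C^k_b$. We set $\cM=C_b^k+H^k$, with the usual norm of a sum of spaces. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of time and of the solution.

Besides the inequalities of H\"older, Young and Sobolev, we use the following textbook facts \cite{H,P}.
\begin{itemize}
\item[(S1)] The Laplacian plus a first-order operator with $C_b^k$ coefficients, with domain $H^{k+2}$, generates an analytic semigroup on $H^k$. For a forcing that is continuous in time with values in $H^k$, the continuous $H^k$-valued distributional solutions of the inhomogeneous equation are exactly those given by Duhamel's formula \cite{B}.
\item[(S2)] An analytic semigroup decays exponentially if the spectrum of its generator lies in the open left half-plane.
\item[(S3)] If $A$ generates a $C_0$-semigroup on $X$ and $N:X\to X$ is Lipschitz on bounded sets, then $U_t=AU+N(U)$ has a unique maximal mild solution for each initial value. If this solution is bounded, it is global \cite[Theorem 6.1.4]{P}.
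\end{itemize}
By a solution we always mean a mild solution, continuous in time.

\section{Assumptions}\label{s:ass}

In a frame moving with speed $c>0$ the system reads
\begin{equation}\label{rd}
u_t=\Delta u+cu_z+f(u),\qquad u(x,t)\in\R^n,\quad x\in\R^d .
\end{equation}
The following hypotheses are those of \cite{GLY}, and are in force from now on.

\begin{hypothesis}\label{h1}
The map $f$ is of class $C^{k+3}$. There are a solution $\phi\in C^{k+5}(\R)$ of $\phi''+c\phi'+f(\phi)=0$, states $\phi_-=0\ne\phi_+$, and numbers $\omega_-<0<\omega_+$ such that $\phi(z)-\phi_\pm=O(e^{-\omega_\pm z})$ as $z\to\pm\infty$.
\end{hypothesis}

With $B=df(0)$, the linearizations at the front and at the state behind it are
\[
L_1=\partial_z^2+c\partial_z+df(\phi),\qquad L=L_1+\Delta_y,\qquad L^-=\Delta+c\partial_z+B .
\]
The essential spectrum consists of all spectral points other than isolated eigenvalues of finite algebraic multiplicity.

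\begin{hypothesis}\label{h2}
We have $0<\alpha_-<-\omega_-$ and $0\le\alpha_+<\omega_+$. On $H^k_\alpha(\R)$, the essential spectrum of $L_1$ lies in $\{\Re\lambda<-\nu_0\}$ for some $\nu_0>0$, and the spectrum in $\{\Re\lambda\ge0\}$ consists of the algebraically simple eigenvalue $0$.
\end{hypothesis}

\begin{hypothesis}\label{h3}
For some splitting $u=(u_1,u_2)\in\R^{n_1}\times\R^{n_2}$ and some matrix $A_1$, we have $f(u_1,0)=(A_1u_1,0)$.
\end{hypothesis}

It follows that $B=\left(\begin{smallmatrix}A_1&B_{12}\\0&A_2\end{smallmatrix}\right)$ and $f(u_1,0)=B(u_1,0)$.

\begin{hypothesis}\label{h4}
On $H^k(\R)$, the operator $\partial_z^2+c\partial_z+A_1$ generates a bounded semigroup, and $\partial_z^2+c\partial_z+A_2$ has a negative spectral bound.
\end{hypothesis}

\begin{lemma}\label{tails}
For $\rho\in\{1,\gamma,\gamma^{-1}\}$ and $1\le j\le k+3$, the function $\rho\phi^{(j)}$ decays exponentially as $z\to\pm\infty$. Moreover, $\gamma^{-1}\phi\in C_b^k$.
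\end{lemma}

\begin{proof}
Since $(\phi'+c\phi)'=-f(\phi)$ and $\phi$ is bounded, $f(\phi_\pm)=0$. Thus $f(\phi)=O(e^{-\omega_\pm z})$. Hence $\phi'+c\phi$ converges at this rate, and so does $\phi'$, whose limits must vanish. Differentiating the equation gives the same rate for the higher derivatives. Both claims now follow from the inequalities for $\alpha_\pm$ and from $|\rho^{(i)}|\lesssim\rho$.
\end{proof}

\section{The spectral projection}\label{s:proj}

Conjugation by $\gamma$ or by $1+\gamma$ turns $L_1$ and $L$ into operators of the form described in (S1), and $\|(1+\gamma)U\|_0$ is an equivalent norm on $\cH$. Thus (S1) applies to $L_1$ on $H_\alpha^k(\R)$, and to $L$ on $H^k_\alpha(\R^d)$ and on $\cH$.

By Lemma~\ref{tails} and Hypothesis~\ref{h2}, $\phi'$ spans the kernel of $L_1$ in $H_\alpha^k(\R)$. The Riesz projection at $0$ therefore has the form $V\mapsto(\pi V)\phi'$, where $\pi$ is a real bounded functional with $\pi\phi'=1$ and $\pi L_1=0$. On functions of $(z,y)$ we let $\pi$ act in $z$.

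\begin{lemma}\label{proj}
There is $\psi\in L^2(\R)\cap L^\infty(\R)$ such that $\pi V=\int_\R\psi\cdot\gamma V\,dz$. Consequently, $\pi L_1V=0$ whenever $\gamma V\in H^2(\R)$, and
\begin{equation}\label{pi}
\|\pi U\|_{H^k(\R^{d-1})}\lesssim\|U\|_\alpha,\qquad \|\pi U\|_{L^1(\R^{d-1})}\lesssim\|\gamma U\|_{L^1(\R^d)} .
\end{equation}
\end{lemma}

\begin{proof}
By duality, $\pi V=\langle\psi,\gamma V\rangle$ with $\psi\in H^{-k}(\R)$. Write $\gamma L_1\gamma^{-1}=\partial_z^2+b_1\partial_z+b_0$, where $b_0,b_1\in C_b^k$ and $b_1$ is scalar. Then $\pi L_1=0$ gives $\psi''=(b_1\psi)'-b_0^T\psi$. So $\psi\in H^j$ implies $\psi\in H^{j+1}$ for $-k\le j\le0$, and $\psi\in H^1\subset L^2\cap L^\infty$. The rest follows by density and H\"older's inequality in $z$.
\end{proof}

\section{The semigroup estimates}\label{s:lin}

\begin{lemma}\label{lin}
There is $\nu>0$ such that the following hold for $t>0$.
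\begin{itemize}
\item[(a)] If $\pi v=0$, then $\|e^{tL}v\|_\alpha\lesssim e^{-\nu t}\|v\|_\alpha$.
\item[(b)] $\|e^{tL^-}v\|_0\lesssim\|v\|_0$ and $\|(e^{tL^-}v)_2\|_0\lesssim e^{-\nu t}\|v\|_0$.
\item[(c)] On $\R^{d-1}$, $\ \|\nabla^je^{t\Delta_y}h\|_{H^k}\lesssim t^{-j/2}(1+t)^{-\frac{d-1}4}\|h\|_{H^k\cap L^1}$ for $j=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to consider $t\ge1$. By Hypothesis~\ref{h2} and (S2), $e^{tL_1}$ decays exponentially on $\ker\pi\subset H_\alpha^k(\R)$. The Fourier transform in $y$ turns $e^{tL}$ into $e^{-t|\xi|^2}e^{tL_1}$, and $\pi\hat v(\cdot,\xi)=0$. Hence
\begin{align*}
\|e^{tL}v\|_\alpha^2&\lesssim\int(1+|\xi|^2)^ke^{-2|\xi|^2}\|e^{tL_1}\hat v(\cdot,\xi)\|^2_{H^k_\alpha(\R)}\,d\xi\\
&\lesssim e^{-2\nu t}\int\|\hat v(\cdot,\xi)\|^2_{H^k_\alpha(\R)}\,d\xi\lesssim e^{-2\nu t}\|v\|_\alpha^2 .
\end{align*}

(b) For a constant matrix $A$, the operator $e^{t(\Delta+c\partial_z+A)}$ is the Fourier multiplier $e^{t(-|\zeta|^2+ic\zeta_1)}e^{tA}$. Its norm on $H^k$ is thus $|e^{tA}|$ in every dimension. Hypothesis~\ref{h4} and (S2) give $|e^{tA_1}|\lesssim1$ and, after decreasing $\nu$, $|e^{tA_2}|\lesssim e^{-\nu t}$. These are the diagonal blocks of the triangular matrix $e^{tB}$. The remaining block $\int_0^te^{(t-s)A_1}B_{12}e^{sA_2}\,ds$ is then bounded.

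(c) Let $j=0$. For $t\le1$, use that $e^{t\Delta_y}$ is a contraction on $H^k$. For $t\ge1$, the heat kernel has $H^k$ norm $O(t^{-(d-1)/4})$, and Young's inequality applies. The case $j=1$ follows because $\nabla e^{t\Delta_y/2}$ has norm at most $t^{-1/2}$ on $H^k$.
\end{proof}

Every time integral below is estimated by the following standard inequality; compare \cite{Xin}.

\begin{lemma}\label{conv}
If $0\le a\le\mu$ and $0\le K(t)\lesssim t^{-1/2}(1+t)^{1/2-a}$, then
\[
\int_0^tK(t-s)(1+s)^{-\mu}\,ds\lesssim(1+t)^{-a}.
\]
\end{lemma}

\begin{proof}
The range $t-s\le1$ contributes $O((1+t)^{-\mu})$. Elsewhere $K(t-s)\lesssim(1+t-s)^{-a}$. Let $X$ be the smaller and $Y$ the larger of $1+s$ and $1+t-s$. Since $a\le\mu$, the integrand is $\lesssim X^{-\mu}Y^{-a}$. Finally, $Y\ge(1+t)/2$ and $\int_0^tX^{-\mu}ds\le2/(\mu-1)$.
\end{proof}

\section{The evolution equations}\label{s:eq}

The perturbation $U=u-\phi$ satisfies
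\begin{equation}\label{U}
U_t=LU+N(U),\qquad N(U)=f(\phi+U)-f(\phi)-df(\phi)U .
\end{equation}
The theorem of \cite{GLY} is phrased in terms of $u=\phi_q+v$ and $w=\nabla q$, where $\phi_q=\phi(z-q(y,t))$ and $\pi v=0$. It concerns the system
\begin{equation}\label{sys}
v_t=Lv+F_1,\qquad q_t=\Delta_yq+F_2,\qquad w_t=\Delta_yw+\nabla F_2
\end{equation}
on $\cX=(\cH\cap\ker\pi)\times H^k(\R^{d-1})\times H^k(\R^{d-1})^{d-1}$, where
\begin{gather*}
G=f(\phi_q+v)-f(\phi_q)-df(\phi)v,\\
F_2=-\frac{\pi G+|w|^2\,\pi\phi_q''}{\pi\phi_q'},\qquad F_1=G+F_2\,\phi_q'+|w|^2\phi_q'' .
\end{gather*}
We shall read off its solution from that of \eqref{U}.

For $s\in\R$ put $\theta(s)=\pi(\phi_s-\phi)$. By Lemmas~\ref{tails} and~\ref{proj}, $\theta\in C^{k+3}(\R)$, with $\theta'(s)=-\pi\phi_s'$ and $\theta''(s)=\pi\phi_s''$. As $\theta(0)=0$ and $\theta'(0)=-1$, there are an interval $I=(-\sigma,\sigma)$ and a compactly supported $\kappa\in C^{k+3}(\R)$ such that $\kappa(\theta(s))=s$ on $I$. Define
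\[
J=\theta(I),\qquad \Phi(r)=\phi_{\kappa(r)}-\phi\quad(r\in\R).
\]
Primes on $\Phi$ denote derivatives in $r$. Then $J$ is an open interval containing $0$, and $\Phi(0)=0$. Since translates of $\phi$ are equilibria,
\begin{equation}\label{curve}
L_1\Phi(r)+N(\Phi(r))=0,\qquad \pi\Phi(r)=r\qquad(r\in J).
\end{equation}
To any $U\in\cH$ we associate
\begin{equation}\label{coord}
p=\pi U,\qquad q=\kappa(p),\qquad v=U-\Phi(p).
\end{equation}
Thus $\phi+U=\phi_q+v$ and $G=N(U)-N(\Phi(p))$. We also set
\[
G^-=f(\phi_q+v)-f(\phi_q)-Bv,\qquad R=\Phi''(p)|\nabla p|^2-\Phi'(p)\,\pi G .
\]

\begin{lemma}\label{eqs}
Let $U\in C([0,T];\cH)$ solve \eqref{U}, and suppose that $p$ takes values in $J$. Then $\pi v=0$, $\pi(G+R)=0$, and, in the sense of distributions,
\begin{align}
p_t&=\Delta_yp+\pi G,\label{p}\\
v_t&=Lv+G+R=L^-v+G^-+R.\label{v}
\end{align}
In the same sense, $(v,q,\nabla q)$ satisfies \eqref{sys}.
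\end{lemma}

\begin{proof}
The first two claims follow from $\pi\Phi(r)=r$, $\pi\Phi'(r)=1$ and $\pi\Phi''(r)=0$. Applying $\pi$ to the first identity in \eqref{curve} gives $\pi N(\Phi(p))=0$, so applying it to \eqref{U} gives \eqref{p}. Since $k\ge2$, the derivatives $p_t$, $\nabla p$ and $\nabla^2p$ are square integrable, and the chain rule yields $(\partial_t-\Delta_y)\Phi(p)=-R$. Hence
\[
(\partial_t-L)v=N(U)+R+L_1\Phi(p)=G+R.
\]
By definition $Lv+G=L^-v+G^-$, which proves \eqref{v}.

Substituting $p=\theta(q)$ in \eqref{p} gives $\theta'(q)(q_t-\Delta_yq)-\theta''(q)|\nabla q|^2=\pi G$. This is the second equation in \eqref{sys}, and its gradient is the third. The first is \eqref{v}, because $R=-(\partial_t-\Delta_y)\phi_q=F_2\phi_q'+|\nabla q|^2\phi_q''$.
\end{proof}

\section{Estimates for the nonlinear terms}\label{s:non}

In this section $U$, $V$ and $v$ range over a bounded subset of $\cH$, and $p$ over a bounded subset of $H^k(\R^{d-1})$. The constants may depend on these sets.

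Let $b\otimes h$ denote the matrix of products $b_ih_j$. We have
\[
(df(a+b)-df(a))h=\int_0^1d^2f(a+\tau b)[b,h]\,d\tau .
\]
For $a,b$ in a bounded subset of $\cM$, Lemma~\ref{mult} and the embedding $\cM\subset L^\infty$ therefore give
\begin{equation}\label{taylor}
\|(df(a+b)-df(a))h\|_X\lesssim\|b\otimes h\|_X,\qquad X=H^k(\R^d)\ \text{ or }\ L^1(\R^d).
\end{equation}

\begin{lemma}\label{N}
For $\rho\in\{1,\gamma\}$,
\[
\|\rho(N(U)-N(V))\|_{H^k\cap L^1}\lesssim(\|U\|_0+\|V\|_0)\,\|\rho(U-V)\|_0 .
\]
In particular, $N:\cH\to\cH$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
With $W_s=V+s(U-V)$,
\[
\rho(N(U)-N(V))=\int_0^1\big(df(\phi+W_s)-df(\phi)\big)\,\rho(U-V)\,ds .
\]
Apply \eqref{taylor}. Multiplication maps $H^k\times H^k$ boundedly into $H^k$ by Lemma~\ref{mult}, and into $L^1$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{Phi}
For $\rho\in\{1,\gamma,\gamma^{-1}\}$, $j\in\{1,2,3\}$ and $h\in H^k(\R^{d-1})$,
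\[
\|\rho\,\Phi^{(j)}(p)h\|_0\lesssim\|h\|_{H^k},\qquad \|\rho\,\Phi(p)\|_0\lesssim\|p\|_{H^k}.
\]
Moreover, $\Phi(p)$, $\Phi'(p)h$ and $\Phi''(p)h$ depend continuously on $p,h\in H^k$ as elements of $\cH$.
\end{lemma}

\begin{proof}
Since $\kappa\in C_b^{k+3}$, Lemma~\ref{tails} shows that $\rho(z)\Phi^{(j)}(r)(z)$ and its derivatives in $(z,r)$ of total order at most $k$ are $O(e^{-\epsilon|z|})$ for some $\epsilon>0$, uniformly in $r$. Lemma~\ref{mult}, applied on $\R^{d-1}$ at fixed $z$, gives
\[
\big\|\partial_z^i\big(\rho\,\Phi^{(j)}(p)h\big)(z,\cdot)\big\|_{H^{k-i}}\lesssim e^{-\epsilon|z|}\|h\|_{H^k},\qquad0\le i\le k .
\]
Squaring, integrating in $z$ and summing over $i$ proves the first bound. The other claims follow from it, from $\Phi(0)=0$, and from
\[
\Phi^{(j-1)}(p)-\Phi^{(j-1)}(\tilde p)=\int_0^1\Phi^{(j)}\big(\tilde p+s(p-\tilde p)\big)(p-\tilde p)\,ds .\qedhere
\]
\end{proof}

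\begin{lemma}\label{wake}
With $q=\kappa(p)$, we have $\|G^-\|_0\lesssim\|v\|_\alpha+\|v\|_0\|v_2\|_0$.
\end{lemma}

\begin{proof}
Since $f(0)=0$ and $f(v_1,0)=B(v_1,0)$, the function $G^-$ is the sum of
\begin{align*}
f(\phi_q+v)-f(\phi_q)-f(v)&=\int_0^1\big(df(sv+\phi_q)-df(sv)\big)v\,ds,\\
f(v)-Bv&=\int_0^1\big(df(v_1,sv_2)-df(0)\big)(0,v_2)\,ds .
\end{align*}
By Lemmas~\ref{tails} and~\ref{Phi}, both $\phi_q=\phi+\Phi(p)$ and $\gamma^{-1}\phi_q$ are bounded in $\cM$. So \eqref{taylor} and Lemma~\ref{mult} bound the first line by $C\|\gamma^{-1}\phi_q\otimes\gamma v\|_0\lesssim\|v\|_\alpha$, and the second by $C\|v\|_0\|v_2\|_0$.
\end{proof}

\section{Nonlinear stability}

\subsection{Local existence}
Let $v^0\in\cH$ with $\pi v^0=0$, let $q^0\in H^{k+1}\cap L^1(\R^{d-1})$, and put
\begin{equation}\label{E}
E=\|v^0\|_\cH+\|q^0\|_{H^{k+1}}+\|q^0\|_{L^1}.
\end{equation}
By the Sobolev embedding and \eqref{pi}, we can fix $\delta_0\in(0,1]$ such that $q^0$ takes values in $I$ if $E\le\delta_0$, and $\pi U$ takes values in $J$ if $\|U\|_\cH\le\delta_0$. Assume $E\le\delta_0$ and set
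\[
p^0=\theta(q^0),\qquad U^0=\phi_{q^0}-\phi+v^0=\Phi(p^0)+v^0 .
\]
Since $\theta(0)=0$ and $\nabla p^0=\theta'(q^0)\nabla q^0$, Lemmas~\ref{mult} and~\ref{Phi} give
\[
\|p^0\|_{H^{k+1}\cap L^1}+\|U^0\|_\cH\lesssim E.
\]

By Lemma~\ref{N} and (S3), equation \eqref{U} has a unique maximal solution $U\in C([0,T_{\max});\cH)$ with $U(0)=U^0$. Define $p,q,v$ by \eqref{coord}. Their initial values are $p^0,q^0,v^0$. The function
\[
M(T)=\sup_{0\le t\le T}\Big(\|U(t)\|_\cH+(1+t)^\mu\big(\|v(t)\|_\alpha+\|v_2(t)\|_0\big)\Big)
\]
is continuous on $[0,T_{\max})$ by Lemma~\ref{Phi}, and $M(0)\lesssim E$.

In the next two propositions we fix $T<T_{\max}$ with $M=M(T)\le\delta_0$, and write
\[
Z=E+M^2\le2 .
\]
Lemma~\ref{eqs} applies on $[0,T]$. On this interval $\|\Phi(p)\|_0+\|v\|_0\lesssim M$, by \eqref{pi} and Lemma~\ref{Phi}. No constant depends on $T$.

\subsection{Algebraic decay in the weighted norm}

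\begin{proposition}\label{weighted}
We have $p\in C([0,T];H^{k+1})$ and $R\in C([0,T];\cH)$. For $0\le t\le T$,
\[
\|p\|_{H^k}\lesssim Z(1+t)^{-\frac{d-1}4},\qquad
\|\nabla p\|_{H^k}\lesssim Z(1+t)^{-\frac{d+1}4},\qquad
\|R\|_\cH+\|v\|_\alpha\lesssim Z(1+t)^{-\mu}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{N} with $V=\Phi(p)$, and by \eqref{pi}, we have $G\in C([0,T];\cH)$ and
\begin{equation}\label{G}
\|G\|_\alpha+\|\pi G\|_{H^k\cap L^1}\lesssim M\|v\|_\alpha\le M^2(1+t)^{-\mu}.
\end{equation}
Duhamel's formula for \eqref{p} shows that $p\in C([0,T];H^{k+1})$, because $p^0\in H^{k+1}$ and the norm of $\nabla e^{t\Delta_y}$ on $H^k$ is integrable near $t=0$. For $j=0,1$ and $a=\frac{d-1}4+\frac j2$, the same formula and Lemmas~\ref{lin}(c) and~\ref{conv} give
\[
\|\nabla^jp(t)\|_{H^k}\lesssim E(1+t)^{-a}+M^2\int_0^t\frac{(t-s)^{-j/2}\,ds}{(1+t-s)^{\frac{d-1}4}(1+s)^{\mu}}\lesssim Z(1+t)^{-a}.
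\]
Here, for $t\le1$, the initial term is bounded by $\|p^0\|_{H^{k+1}}$.

By Lemma~\ref{Phi}, $R$ is continuous in $\cH$ and
\[
\|R\|_\cH\lesssim\|\nabla p\|_{H^k}^2+\|\pi G\|_{H^k}\lesssim Z(1+t)^{-\mu}.
\]
Finally, $v^0$ and $G+R$ lie in $\ker\pi$. The first form of \eqref{v}, together with \eqref{G} and Lemmas~\ref{lin}(a) and~\ref{conv}, yields
\[
\|v(t)\|_\alpha\lesssim Ee^{-\nu t}+Z\int_0^te^{-\nu(t-s)}(1+s)^{-\mu}\,ds\lesssim Z(1+t)^{-\mu}.\qedhere
\]
\end{proof}

\subsection{Bounds in the norm without a weight}

\begin{proposition}\label{unweighted}
For $0\le t\le T$ we have $\|v\|_0\lesssim Z$ and $\|v_2\|_0\lesssim Z(1+t)^{-\mu}$.
\end{proposition}

\begin{proof}
The function $G^-=G+(df(\phi)-B)v$ is continuous in $H^k$. By Lemma~\ref{wake}, Proposition~\ref{weighted} and the definition of $M$,
\[
\|G^-+R\|_0\lesssim\|v\|_\alpha+M\|v_2\|_0+\|R\|_0\lesssim Z(1+t)^{-\mu}.
\]
Apply Duhamel's formula to the second form of \eqref{v}. The claims follow from Lemma~\ref{lin}(b) and Lemma~\ref{conv}, with $a=0$ for $v$ and $a=\mu$ for $v_2$.
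\end{proof}

\subsection{Global existence and the main theorem}
We can now prove \cite[Theorem 8.8]{GLY}.

\begin{theorem}\label{main}
Assume Hypotheses~\ref{h1}--\ref{h4}, with $d\ge2$ and an integer $k\ge\frac{d+1}2$. There are $\delta_0,C>0$ such that to each $\delta\in(0,\delta_0)$ there corresponds $\eta\in(0,\delta)$ with the following property. If $(v^0,q^0,\nabla q^0)\in\cX$ and the quantity \eqref{E} satisfies $E\le\eta$, then
\begin{itemize}
\item[(1)] system \eqref{sys} has a unique solution $(v,q,w)\in C([0,\infty);\cX)$ with these initial data; moreover, $w=\nabla q$ and $\phi_q+v$ solves \eqref{rd};
\end{itemize}
and for all $t\ge0$,
\begin{itemize}
\item[(2)] $\|v(t)\|_\cH+\|q(t)\|_{H^k}+\|w(t)\|_{H^k}\le\delta$;
\item[(3)] $\|v(t)\|_{H^k_\alpha(\R^d)}\le CE(1+t)^{-\frac{d+1}2}$;
\item[(4)] $\|q(t)\|_{H^k(\R^{d-1})}\le CE(1+t)^{-\frac{d-1}4}$;
\item[(5)] $\|w(t)\|_{H^k(\R^{d-1})}\le CE(1+t)^{-\frac{d+1}4}$;
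\item[(6)] $\|v_1(t)\|_{H^k(\R^d)}\le CE$;
\item[(7)] $\|v_2(t)\|_{H^k(\R^d)}\le CE(1+t)^{-\frac{d+1}2}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{Phi}, $\|U\|_\cH\lesssim\|v\|_\cH+\|p\|_{H^k}$. Propositions~\ref{weighted} and~\ref{unweighted} therefore provide $C_0\ge1$ such that $M(0)\le C_0E$ and
\begin{equation}\label{boot}
M(T)\le C_0\big(E+M(T)^2\big)\qquad\text{whenever }M(T)\le\delta_0 .
\end{equation}
If $E=0$, then $U=0$. Otherwise let $E<\delta_0/(4C_0^2)$. The value $M(T)=2C_0E$ contradicts \eqref{boot}, so by continuity $M<2C_0E$ on $[0,T_{\max})$. Hence $T_{\max}=\infty$ by (S3), and both propositions hold for every $T$ with $Z\le2E$. This proves (3), (6) and (7).

Lemma~\ref{mult}, applied to $q=\kappa(p)$ and $w=\nabla q=\kappa'(p)\nabla p$, gives (4) and (5). Then (2) holds for small $\eta$. By the same lemma, $q$, $w$ and $F_2=\kappa'(p)\pi G-\kappa''(p)|\nabla p|^2$ are continuous in $H^k$, while $F_1=G+R$ is continuous in $\cH$. So $(v,q,w)$ solves \eqref{sys} by Lemma~\ref{eqs} and (S1).

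For uniqueness, let $(\tilde v,\tilde q,\tilde w)$ be a solution with the same data. Duhamel's formula gives $\tilde w=\nabla\tilde q$. As long as $\|\tilde q\|_{L^\infty}<\sigma$, the function
\[
\tilde U=\phi_{\tilde q}-\phi+\tilde v=\Phi(\theta(\tilde q))+\tilde v
\]
is continuous in $\cH$. It solves \eqref{U}, since \eqref{sys} gives $(\partial_t-\Delta_y)\phi_{\tilde q}=G-F_1$, with both terms evaluated at $(\tilde v,\tilde q,\tilde w)$. Thus $\tilde U=U$. Applying $\pi$ gives $\theta(\tilde q)=p$, so $\tilde q=q$ and $\tilde v=v$. For small $\eta$ we have $\|q\|_{L^\infty}\le\sigma/2$ at all times, so $\|\tilde q\|_{L^\infty}$ never reaches $\sigma$.
\end{proof}

\begin{remark}
The size of the data is defined in \cite[Section 8.2]{GLY} as $E_k=\|v^0\|_\cH+\|q^0\|_{H^{k+1}}+\|q^0\|_{W^{1,1}}$. Since $E\le E_k$, Theorem~\ref{main} also holds with $E_k$. When this definition is repeated in their theorem, $H^k$ is printed in place of $H^{k+1}$; letting $t\to0$ in (5) shows that $H^{k+1}$ is needed. The conditions $\pi v^0=0$ and $w^0=\nabla q^0$ are part of the setting there.
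\end{remark}

\begin{remark}
The condition on $k$ is written in \cite{GLY} as $k\ge[\frac{d+1}2]$, and is used there to obtain $H^k(\R^d)\subset L^\infty$. We have accordingly read it as $k>d/2$.

The value $k=d/2$ cannot be admitted without restricting the growth of $f$, for a familiar reason. Take $f(u)=(-u_1,g(u_2))$, where $g$ is smooth and bounded below, $g(s)=s(1-s)(s-\frac34)$ on $[0,1]$, and $g(s)=e^{s^4}$ for large $s$. The Nagumo front satisfies the hypotheses for small $\alpha$. If $k=d/2$, there are arbitrarily small data for which $u_2$ is bounded below and has a singularity $\epsilon|\log|x||^{1/3}$ at the origin. Positivity of the heat kernel would force $u_2\ge c_\epsilon|\log t|^{1/3}$ for $|x|\le\sqrt t$ and small $t$. The Duhamel integral of $g(u_2)$ would then diverge, so not even a local solution exists.
\end{remark}

\appendix
\section{An estimate for the Nemytskij operator}

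The following Moser-type inequality is classical. We include its proof.

\begin{lemma}\label{mult}
Consider functions on $\R^m$, where $m\le d$. Let $0\le l\le k$, let $F$ be of class $C^l$, and let $a$ range over a bounded subset of $\cM$. Then
\[
\|F(a)h\|_{H^l}\lesssim\max_{0\le j\le l}\|(d^jF)(a)\|_{L^\infty}\,\|h\|_{H^k},
\]
with a constant independent of $F$. In particular, $\|ah\|_{H^k}\lesssim\|a\|_\cM\|h\|_{H^k}$. If $F\in C^{k+1}$, then $\|F(a)-F(b)\|_{H^k}\lesssim\|a-b\|_{H^k}$ for $a,b$ in a bounded subset of $H^k$.
\end{lemma}

\begin{proof}
Write $a=a_0+a_1$ with $a_0\in C^k_b$ and $a_1\in H^k$. By approximation we may take $a_1$ and $h$ smooth. A derivative of $F(a)h$ of order at most $l$ is a sum of terms, each of which is the product of an entry of $(d^jF)(a)$ with $j\le l$, some derivatives of $a_0$, and a factor
\[
\Pi=\partial^{\beta_0}h_0\,\partial^{\beta_1}h_1\cdots\partial^{\beta_r}h_r,\qquad \ell=\sum_i|\beta_i|\le k .
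\]
Here $h_0=h$, while for $i\ge1$ the function $h_i$ is a component of $a_1$ and $\beta_i\ne0$.

If $\ell=0$, then $\Pi=h$. Otherwise apply H\"older's inequality with the exponents $2\ell/|\beta_i|\in[2,\infty]$. Since $k>m/2$, Sobolev's inequality gives $H^{k-j}\subset L^s$ for $0\le j\le k$ and $2\le s\le2k/j$. Hence $\|\Pi\|_{L^2}\lesssim\prod_i\|h_i\|_{H^k}$, which proves the main bound.

The second claim follows by taking $F(a)=a$ and scaling. The third follows from $F(a)-F(b)=\int_0^1dF(b+s(a-b))(a-b)\,ds$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. M. Ball, \emph{Strongly continuous semigroups, weak solutions, and the variation of constants formula}, Proc. Amer. Math. Soc. \textbf{63} (1977), 370--373.

\bibitem{RW} B. de Rijk and J. van Winden, \emph{Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations}, arXiv:2601.05832.

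\bibitem{G} A. Ghazaryan, \emph{Nonlinear stability of high Lewis number combustion fronts}, Indiana Univ. Math. J. \textbf{58} (2009), 181--212.

\bibitem{GLS} A. Ghazaryan, Y. Latushkin and S. Schecter, \emph{Stability of traveling waves for a class of reaction-diffusion systems that arise in chemical reaction models}, SIAM J. Math. Anal. \textbf{42} (2010), 2434--2472.

\bibitem{GLY} A. Ghazaryan, Y. Latushkin and X. Yang, \emph{Stability of a planar front in a multidimensional reaction-diffusion system}, arXiv:1707.00193. Published as \emph{Stability of a planar front in a class of reaction-diffusion systems}, SIAM J. Math. Anal. \textbf{50} (2018), 5569--5615. Numbering refers to the arXiv text.

\bibitem{HS} F. Hadadifard and A. G. Stefanov, \emph{Sharp relaxation rates for plane waves of reaction-diffusion systems}, arXiv:1904.03072.

\bibitem{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

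\bibitem{K} T. Kapitula, \emph{Multidimensional stability of planar travelling waves}, Trans. Amer. Math. Soc. \textbf{349} (1997), 257--269.

\bibitem{LX} C. D. Levermore and J. X. Xin, \emph{Multidimensional stability of traveling waves in a bistable reaction-diffusion equation, II}, Comm. Partial Differential Equations \textbf{17} (1992), 1901--1924.

\bibitem{LY} Q. Li and X. Yang, \emph{Stability of the steady states in multidimensional reaction diffusion systems arising in combustion theory}, arXiv:2205.02566.

\bibitem{P} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, \emph{On convergence of solutions to equilibria for quasilinear parabolic problems}, J. Differential Equations \textbf{246} (2009), 3902--3931.

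\bibitem{S} D. H. Sattinger, \emph{On the stability of waves of nonlinear parabolic systems}, Adv. Math. \textbf{22} (1976), 312--355.

\bibitem{Xin} J. X. Xin, \emph{Multidimensional stability of traveling waves in a bistable reaction-diffusion equation, I}, Comm. Partial Differential Equations \textbf{17} (1992), 1889--1899.

\end{thebibliography}

\end{document}
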